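\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\IC}{\mathbf{C}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The Partitions of an Exchangeability System]
{The Partitions of a Noncommutative Exchangeability System}
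\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of set partitions can carry the cumulants of a
noncommutative exchangeability system with a state or a trace, when
independent copies may be grouped into clusters. They are characterized by
four closure properties, five in the tracial case. The only nontrivial
lattices among them are those of classical, free and boolean probability; no
universal rule for mixed moments is assumed. We also settle Lehner's problem
on the partitions of free nilpotent and free metabelian probability. For one
generator, the first question is equivalent to Hilbert's tenth problem over
the rationals, and the second is decidable but NP-hard.
\end{abstract}

\maketitle
\tableofcontents

\hfill\parbox{.5\textwidth}{{\itshape
Occasionally it happens that we seek the solution under insufficient
hypotheses or in an incorrect sense, and for this reason do not succeed.}
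\par D.~Hilbert \cite{Hil02}}
\vskip2em

Each of the familiar notions of independence comes with a lattice of
partitions. Classical probability uses all partitions, free probability the
noncrossing ones, and boolean probability the interval partitions. This paper
is about what else can occur.

Lehner \cite{Leh04} gave the question a precise meaning. Starting from a
formula of Good \cite{Goo75}, he attached to every exchangeable sequence of
noncommutative probability spaces a cumulant $K_\pi$ for every partition
$\pi$. The lattice of an independence is then an output of the theory: it
consists of the \emph{relevant} partitions, those for which $K_\pi$ is not
identically zero. His paper ends with the problem of finding the relevant
partitions of some new systems, built from free nilpotent and free metabelian
groups.

The known classification theorems do not apply here. Speicher \cite{Spe97}
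showed that there are only three symmetric independences, but he assumed a
universal formula for mixed moments in terms of marginals. Universality is
also assumed by Muraki \cite{Mur03}, and by Gerhold and Var\v so \cite{GV23}
in their combinatorial approach to multi-faced independences. It is precisely
the axiom which exchangeability systems give up. Other families of partitions
are known to appear when exchangeability is abandoned and the partitions are
ordered or coloured \cite{HL17,EPS16,GJ26}.

We solve the general problem first. Independent variables are produced in
\cite{Leh04} by grouping exchangeable copies into clusters, and we allow the
cumulants to be evaluated on such clusters. Theorem~\ref{thm:main} says that a
family of partitions is then the family of relevant partitions of a system
with a state if and only if it is closed under insertion of singletons,
contraction of intervals, reversal, and a certain reflection. For traces one
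adds rotation. From this we deduce in Theorem~\ref{thm:lattice} that there are
no new lattices. If the relevant partitions of a nontrivial system form
lattices, they are all partitions, the noncrossing partitions, or, up to
singletons, the interval partitions. Thus the combinatorial side of Speicher's
trichotomy follows from positivity and exchangeability. The necessity of the
closure properties, and the trichotomy, hold in particular for $C^*$-algebras.
Our converse construction takes place in $*$-algebras, and its operators may
be unbounded.

We then turn to Lehner's groups. With every finite matroid we associate a
partition which is relevant in free nilpotent probability exactly when the
matroid is representable over $\IQ$ (Theorem~\ref{thm:nilpotent}). By the
recent negative solution of Hilbert's tenth problem over $\IQ$
\cite{OAI26,BB26}, no algorithm recognizes these relevant partitions. In free
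metabelian probability there is an algorithm, but the problem is NP-hard
(Theorem~\ref{thm:metabelian}). Both statements concern copies of the group
algebra of $\IZ$. With two or more generators per copy, all partitions are
relevant.

Section~\ref{sec:def} fixes the notation.
Sections~\ref{sec:class} and~\ref{sec:lattice} contain the general theory, and
section~\ref{sec:examples} the groups.

\section{Introduction and definitions}\label{sec:def}

\subsection{Partitions}
Let $\Pi_n$ be the lattice of partitions of $[n]=\{1,\dots,n\}$, ordered by
refinement, with M\"obius function $\mu$ and extreme elements $\hat0_n$ and
$\hat1_n$. The set $\Pi_0$ consists of the empty partition. The kernel
$\ker i$ of a sequence $i=(i_1,\dots,i_n)$ is the partition into its level
sets. We often name a partition by a word of which it is the kernel, so that
$abab=\{\{1,3\},\{2,4\}\}$. A \emph{family} is a set
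$\cP\subseteq\bigcup_{n\ge0}\Pi_n$ containing the empty partition, and
$\cP_n=\cP\cap\Pi_n$.

The \emph{reversal} $\pi^*$ and the \emph{rotations} of $\pi$ are obtained by
reversing and rotating its word, and its \emph{restrictions} by deleting some
positions. We need two further operations.

\begin{Definition}
Let $I=\{I_1<\dots<I_k\}$ be an interval partition of $[n]$ and
$\sigma\in\Pi_n$. The \emph{contraction} $\sigma/I$ is the finest partition of
$[k]$ in which $a\sim b$ whenever $I_a$ and $I_b$ meet a common block of
$\sigma$.
\end{Definition}

In other words, neighbouring points are fused, and their blocks are fused with
them. A contraction of a contraction is a contraction. Fusing a singleton with
a neighbour deletes it.

\begin{Definition}
Let $\pi\in\Pi_n$ and $0\le m\le n$. A block is \emph{closed} at $m$ if it is
contained in $[m]$, and \emph{open} at $m$ if it meets both $[m]$ and its
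complement. Put $\theta(j)=2m+1-j$. A \emph{reflection of $\pi$ at $m$} is a
partition of $[2m]$ obtained as follows.
\begin{enumerate}
\item Every closed block $B$ contributes the two blocks $B$ and $\theta B$.
\item For every open block $B$, the set $B\cap[m]$ is divided into one or more
nonempty pieces, and every piece $C$ contributes the block $C\cup\theta C$.
\end{enumerate}
The reflection in which each $B\cap[m]$ stays in one piece is the
\emph{double} $D_m(\pi)$. We call $\sigma\in\Pi_{2m}$ a \emph{mirror
partition} if $\sigma=D_m(\sigma)$.
\end{Definition}

Every reflection is a mirror partition. If each open block has only one point
in $[m]$, the double is the only reflection. For instance, the reflections of
$abab$ at $2$, $3$ and $4$ are $abba$, $abacbc$ and $ababcdcd$.

\subsection{Exchangeability systems and cumulants}
Let $\cA$ be a unital $*$-algebra. Form the algebraic unital free product of
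copies of $\cA$ indexed by $\IN$, and write $X^{(i)}$ for the $i$-th copy of
$X\in\cA$. In this paper an \emph{exchangeability system} $\cE$ is a state
$\phi$ on this free product which is invariant under permutations of the
copies. It is \emph{tracial} if $\phi$ is a trace. Faithfulness is not
assumed. Every system in the sense of \cite{Leh04} with $*$-embeddings and a
positive expectation gives one of this form by pulling back the expectation,
and the cumulants are unchanged.

Write $\phi_\pi(X_1,\dots,X_n)=\phi(X_1^{(i_1)}\cdots X_n^{(i_n)})$, where
$\ker i=\pi$. The cumulants are defined by the equivalent formulas
\begin{equation}\label{eq:mc}
\phi_\pi=\sum_{\sigma\le\pi}K_\sigma,\qquad
K_\pi=\sum_{\sigma\le\pi}\phi_\sigma\,\mu(\sigma,\pi).
\end{equation}

\begin{Definition}
A partition $\pi$ is \emph{relevant} if the multilinear form $K_\pi$ is not
zero. The family of relevant partitions, including the empty one, is denoted
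by $\cR(\cE)$.
\end{Definition}

We recall three consequences of \eqref{eq:mc}, cf.\ \cite{Leh04}. First,
\begin{equation}\label{eq:star}
K_{\pi^*}(X_n^*,\dots,X_1^*)=\overline{K_\pi(X_1,\dots,X_n)},
\end{equation}
and for a trace $K_\pi(X_1,\dots,X_n)$ is invariant under simultaneous
rotation of $\pi$ and the arguments. Second, for finitely supported functions
$c_j:\IN\to\IC$,
\begin{equation}\label{eq:expand}
\phi\Bigl(\prod_{j=1}^n\sum_i c_j(i)X_j^{(i)}\Bigr)
=\sum_{\sigma\in\Pi_n}K_\sigma(X_1,\dots,X_n)
\prod_{D\in\sigma}\ \sum_i\prod_{j\in D}c_j(i).
\end{equation}
Third, the identity can be removed.

\begin{Lemma}[{\cite[Section 3.3]{Leh04}}]\label{lem:unit}
Let $X_j=1$. If $\{j\}$ is not a block of $\pi$, then
$K_\pi(X_1,\dots,X_n)=0$. If it is a block, the cumulant does not change when
this block and this argument are deleted.
\end{Lemma}

\subsection{Clusters}
Relabel the copies of $\cA$ by $\IN\times\IN$ and regard the algebra generated
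by the $i$-th row as the $i$-th copy of a new algebra. This gives the
\emph{cluster system} $\cE^\infty$, with cumulants $K^\infty_\pi$. It is the
construction of \cite[Section 1.5]{Leh04} with no bound on the size of the
clusters. Clusters of classically independent algebras are again classically
independent, and likewise in the free and the boolean case.

\begin{Proposition}\label{prop:cluster}
$\cR(\cE^\infty)$ consists of the contractions of the members of $\cR(\cE)$.
\end{Proposition}

\begin{proof}
The new algebra is spanned by products. Let $I=\{I_1<\dots<I_k\}$ be an
interval partition of $[n]$ and $Y_a=\prod_{j\in I_a}X_j^{(s_j)}$. By
\eqref{eq:mc}, the partitioned moment of $Y_1,\dots,Y_k$ belonging to
$\rho\in\Pi_k$ is the sum of $K_\sigma(X_1,\dots,X_n)$ over all
$\sigma\le\ker s$ with $\sigma/I\le\rho$. M\"obius inversion gives the
following variant of the product formula of \cite[Section 3.2]{Leh04}:
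\begin{equation}\label{eq:product}
K^\infty_\pi(Y_1,\dots,Y_k)
=\sum_{\substack{\sigma\le\ker s\\ \sigma/I=\pi}}K_\sigma(X_1,\dots,X_n).
\end{equation}
This proves one inclusion. For the other, fix $X_1,\dots,X_n$, $I$ and $\pi$
such that some $\sigma$ satisfies $\sigma/I=\pi$ and
$K_\sigma(X_1,\dots,X_n)\ne0$. Take a minimal such $\sigma$ and choose $s$
with $\ker s=\sigma$. Then \eqref{eq:product} has exactly one nonzero term.
\end{proof}

\section{Families of relevant partitions}\label{sec:class}

\subsection{The classification}

\begin{Theorem}\label{thm:main}
A family $\cP$ equals $\cR(\cE^\infty)$ for some exchangeability system $\cE$
if and only if it has the following properties.
\begin{enumerate}
\item[(R1)] It is closed under insertion of a singleton at any place.
\item[(R2)] It is closed under contraction.
\item[(R3)] It is closed under reversal.
\item[(R4)] For all $\pi\in\cP_n$ and $m\le n$, it contains at least one
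reflection of $\pi$ at $m$.
\end{enumerate}
The system can be chosen tracial if and only if $\cP$ is in addition closed
under rotation. In both cases one can take $\cA=\IC[x]$ with $x=x^*$ and
arrange that $\cR(\cE)=\cR(\cE^\infty)=\cP$.
\end{Theorem}

The proof occupies this section. Good's formula gives the necessity of (R4).
The converse amounts to showing that positivity imposes nothing more.

\subsection{Good's formula and reflections}

\begin{Proposition}\label{prop:necessary}
For every exchangeability system, $\cR(\cE)$ satisfies {\upshape(R4)}.
\end{Proposition}

\begin{proof}
Fix $m$. Let $\cF(\pi)$ be the set of all $\sigma\le D_m(\pi)$ which have $B$
and $\theta B$ as blocks for every closed block $B$ of $\pi$, and whose other
blocks are all open at $m$. We first show that if $\pi$ is relevant, then so
is some member of $\cF(\pi)$.

Let $K_\pi(X_1,\dots,X_n)\ne0$. For each block $B$ choose a primitive
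$|B|$-th root of unity $\omega_B$ and indices $i(B,1),\dots,i(B,|B|)$, all
these indices being distinct. Put
\[
Z_j=\sum_{l=1}^{|B|}\omega_B^{\,l}X_j^{(i(B,l))}\quad(j\in B),\qquad
\xi=Z_1\cdots Z_m,\qquad \eta=Z_{m+1}\cdots Z_n .
\]
Formula \eqref{eq:expand} gives Lehner's partitioned version of Good's
formula:
\[
\phi(\xi\eta)=K_\pi(X_1,\dots,X_n)\prod_{B\in\pi}|B|\ne0 .
\]
Let $\xi_1,\xi_2,\dots$ be copies of $\xi$ in which the indices of the closed
blocks are replaced by fresh ones, different for each copy. The indices of
closed blocks do not occur in $\eta$, so $\phi(\xi_r\eta)=\phi(\xi\eta)$.
The Cauchy--Schwarz inequality for $(\xi_1+\dots+\xi_N)/N$ and $\eta$ reads
\[
|\phi(\xi\eta)|^2\le
\Bigl(\frac1N\,\phi(\xi\xi^*)+\frac{N-1}N\,\phi(\xi_1\xi_2^*)\Bigr)
\phi(\eta^*\eta).
\]
Letting $N\to\infty$ we find $\phi(\xi_1\xi_2^*)\ne0$.

Expand this moment by \eqref{eq:expand}, and let $\sigma$ give a nonzero term.
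Then $\sigma$ is relevant. Different blocks of $D_m(\pi)$ use disjoint sets of
indices, hence $\sigma\le D_m(\pi)$. Suppose that a block of $\sigma$ comes
from $B\in\pi$ and has $p$ points in the left half and $q$ in the right half.
Its factor is $\sum_l\omega_B^{\,l(p-q)}$, so $|B|$ divides $p-q$. If $B$ is
closed, one of $p,q$ is zero and the other must be $|B|$. If $B$ is open, then
$p,q<|B|$ and therefore $p=q$. Thus $\sigma\in\cF(\pi)$.

Now choose a relevant $\sigma\in\cF(\pi)$ with as many blocks as possible, and
apply the same result to $\sigma$. We obtain a relevant
$\rho\in\cF(\sigma)\subseteq\cF(\pi)$. It refines $D_m(\sigma)$, which has as
many blocks as $\sigma$. By maximality $\rho=D_m(\sigma)$, and this is a
reflection of $\pi$.
\end{proof}

\subsection{An energy for partitions}
We shall construct states whose Gram matrices have a dominant diagonal, the
diagonal entries being the cumulants of mirror partitions. For traces there is
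a difficulty: rotation turns a diagonal entry into an off-diagonal entry of
the same size. The next lemma removes it. The idea of a reflection positive
interaction is borrowed from statistical mechanics \cite{FILS78}.

\begin{Lemma}\label{lem:energy}
For every $m\ge1$ there is a function $F:\Pi_{2m}\to\IR$, invariant under
rotation and reversal, such that
\[
2F(\pi)<F(\sigma)+F(\sigma')
\]
whenever $\pi$ is not a mirror partition and $\sigma,\sigma'$ are reflections
at $m$ of $\pi,\pi^*$, respectively.
\end{Lemma}

\begin{proof}
Identify $[2m]$ with $\IZ/2m\IZ$. The formula
$J(d)=\int_{-1}^1e^{s(d-m)}\,ds$, $0\le d\le2m$, defines an even function on
this group. The matrix
\[
J(i-\theta j)=\int_{-1}^1e^{si}e^{sj}e^{-s(m+1)}\,ds\qquad(i,j\in[m])
\]
is strictly positive definite. Let $T$ be an orthogonal involution of a
Euclidean space. For a sequence $v=(v_i)_{i\in[2m]}$ in this space put
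\[
e(v)=\sum_{i,j\in[2m]}J(i-j)\,\langle v_i,Tv_j\rangle .
\]
Let $v^L$ and $v^R$ be the sequences $w$ with $w_{\theta i}=Tw_i$ which agree
with $v$ on the left and on the right half, respectively. In the following
expression the terms with $i,j$ in the same half cancel, and we get
\begin{equation}\label{eq:rp}
e(v^L)+e(v^R)-2e(v)
=2\sum_{i,j\in[m]}J(i-\theta j)\,
\langle v_i-Tv_{\theta i},\,v_j-Tv_{\theta j}\rangle .
\end{equation}
This is nonnegative, and it is zero only if $v_{\theta i}=Tv_i$ for all $i$.

We define three functions on $\Pi_{2m}$. Let $F_0(\pi)$ be the number of
blocks. Let $F_1(\pi)=\sum_{B\in\pi}e(1_B)$, where the space is $\IR$ and
$T=1$. For the third, take the space with orthonormal basis $(\epsilon_D)$
indexed by the subsets $D$ of $\IZ/2m\IZ$, and $T\epsilon_D=\epsilon_{-D}$.
Let $B(i)$ be the block of $\pi$ containing $i$, put
$v(\pi)_i=\epsilon_{B(i)-i}$, and set $F_2(\pi)=e(v(\pi))$. All three
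functions are invariant under rotation and reversal.

Put $\Delta_k=F_k(\sigma)+F_k(\sigma')-2F_k(\pi)$. The doubles $D_m(\pi)$ and
$D_m(\pi^*)$ have $2F_0(\pi)$ blocks in total. Hence $\Delta_0\ge0$, with
equality only if $\sigma$ and $\sigma'$ are these doubles.

Suppose that $\Delta_0=0$. Blocks of $\pi$ lying in one half contribute
nothing to $\Delta_1$, and an open block $B$ contributes \eqref{eq:rp} with
$v=1_B$. Hence $\Delta_1\ge0$, with equality only if $\theta B=B$ for all open
blocks.

Suppose that also $\Delta_1=0$. Then each point of the left half has the same
block in $\sigma$ as in $\pi$, and each point of the right half has the same
block in $\sigma'$ as in $\pi$. Thus $v(\sigma)=v(\pi)^L$ and
$v(\sigma')=v(\pi)^R$. By \eqref{eq:rp} we have $\Delta_2>0$, since otherwise
$B(\theta i)=\theta B(i)$ for all $i$ and $\pi$ would be a mirror partition.

So the triple $(\Delta_0,\Delta_1,\Delta_2)$ is lexicographically positive.
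There are only finitely many such triples, and
$F=F_0+\varepsilon F_1+\varepsilon^2F_2$ works for small $\varepsilon>0$.
\end{proof}

\subsection{Construction of states}
Let $x_1,x_2,\dots$ be noncommuting selfadjoint indeterminates. A function $t$
on partitions, equal to $1$ on the empty partition, defines a permutation
invariant unital functional on $\IC\langle x_1,x_2,\dots\rangle$ by
\begin{equation}\label{eq:phit}
\phi(x_{i_1}\cdots x_{i_n})=\sum_{\pi\le\ker i}t(\pi).
\end{equation}
By \eqref{eq:mc} its cumulants satisfy $K_\pi(x,\dots,x)=t(\pi)$. For
functions on pair partitions this is the setting of \cite{BS96,GM02}, and as
in \cite{GM02} we study positivity by cutting partitions in two.

\begin{Proposition}\label{prop:sufficient}
Let $\cP$ satisfy {\upshape(R3)} and {\upshape(R4)}. There is a function
$t\ge0$ with support exactly $\cP$ for which \eqref{eq:phit} is a state. If
$\cP$ is closed under rotation, the state can be chosen tracial.
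\end{Proposition}

\begin{proof}
For finitely supported $f:\IN^m\to\IC$ let
$p_f=\sum_if(i)\,x_{i_1}\cdots x_{i_m}$. Let $\pi$ be a partition of at least
$m$ points, and let $O$ be its set of open blocks at $m$. Define
$f_\pi\in\ell^2(\IN^O)$ by letting $f_\pi(u)$ be the sum of $f(i)$ over all
$i\in\IN^m$ which are constant on each closed block and equal to $u(B)$ on
$B\cap[m]$ for each $B\in O$. For $g:\IN^l\to\IC$, formula \eqref{eq:phit}
gives
\begin{equation}\label{eq:gram}
\phi(p_fp_g^*)=\sum_{\pi\in\Pi_{m+l}}t(\pi)\,\langle f_\pi,g_{\pi^*}\rangle ,
\end{equation}
where the open blocks of $\pi$ at $m$ are identified with those of $\pi^*$ at
$l$. If $\sigma$ is a reflection of $\pi$ at $m$, then $f_\pi$ is the
restriction of $f_\sigma$ to a diagonal, and so
\begin{equation}\label{eq:diagonal}
\|f_\pi\|\le\|f_\sigma\| .
\end{equation}
Let $M_m$ be the set of mirror partitions in $\cP_{2m}$, and put
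\[
|f|^2=\sum_{\sigma\in M_m}\|f_\sigma\|^2,\qquad T_n=\sum_{\pi\in\cP_n}t(\pi).
\]
If $t\ge0$ is supported on $\cP$, then (R3), (R4) and \eqref{eq:diagonal} give
\begin{equation}\label{eq:offdiag}
|\phi(p_fp_g^*)|\le T_{m+l}\,|f|\,|g| .
\end{equation}

Set $t=1$ on $\cP_n$ for odd $n$. We define $t$ on $\cP_{2m}$ by induction on
$m$, in such a way that for all finitely supported $f:\IN^m\to\IC$
\begin{equation}\label{eq:level}
\phi(p_fp_f^*)\ge c_m|f|^2,\qquad
c_m=1+\sum_{l<m}2^{m-l+1}T_{m+l}^2 .
\end{equation}
This holds for $m=0$. For $m\ge1$ the constant $c_m$ involves only partitions
of fewer than $2m$ points. Put $t(\pi)=C\lambda^{F(\pi)}$ on $\cP_{2m}$, with
$F$ from Lemma~\ref{lem:energy}, $C>0$ and $\lambda>1$. This choice is
invariant under reversal, so $\phi(p_fp_f^*)$ is real.

In \eqref{eq:gram} with $g=f$, a mirror partition $\sigma\in M_m$ contributes
$t(\sigma)\|f_\sigma\|^2$. Let $S$ be the sum of these contributions. For any
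other $\pi\in\cP_{2m}$ choose reflections $\sigma,\sigma'\in M_m$ of
$\pi,\pi^*$. By the lemma and \eqref{eq:diagonal} there is $\delta>0$,
depending only on $m$, such that
\[
t(\pi)\,|\langle f_\pi,f_{\pi^*}\rangle|
\le\lambda^{-\delta}\sqrt{t(\sigma)t(\sigma')}\,\|f_\sigma\|\,\|f_{\sigma'}\|
\le\lambda^{-\delta}S .
\]
Hence $\phi(p_fp_f^*)\ge(1-|\Pi_{2m}|\lambda^{-\delta})S$. Taking first
$\lambda$ and then $C$ large, we obtain \eqref{eq:level}.

Finally, write an arbitrary polynomial as $p=\sum_mp_{f_m}$ with
$f_m:\IN^m\to\IC$, and let $a_m=|f_m|$. For $l<m$ we have
\[
2T_{m+l}\,a_ma_l\le2^{m-l+1}T_{m+l}^2\,a_m^2+2^{l-m-1}a_l^2 .
\]
Together with \eqref{eq:offdiag} and \eqref{eq:level} this yields
$\phi(pp^*)\ge\frac12\sum_ma_m^2\ge0$. If $\cP$ is invariant under rotation,
then so is $t$, and $\phi$ is a trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The family $\cR(\cE^\infty)$ satisfies (R2) by
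Proposition~\ref{prop:cluster}. It satisfies (R1), (R3) and (R4) by
Lemma~\ref{lem:unit}, \eqref{eq:star} and Proposition~\ref{prop:necessary},
applied to $\cE^\infty$. For a trace it is also closed under rotation.

Conversely, let $\cE$ be the system of Proposition~\ref{prop:sufficient}.
Then $\cP\subseteq\cR(\cE)\subseteq\cR(\cE^\infty)$. Evaluate $K^\infty_\pi$
on monomials. By Lemma~\ref{lem:unit} and \eqref{eq:product}, the result is
zero unless $\pi$ arises from a member of $\cP$ by a contraction followed by
insertion of singletons. Thus $\cR(\cE^\infty)\subseteq\cP$.
\end{proof}

\begin{Example}
Fix $k\ge2$ and consider the pair partitions without $k$ mutually crossing
pairs. In a double, mutually crossing pairs include at most one open pair, and
the others lie in one half. So this family satisfies (R4), and it is closed
under reversal and rotation. A pair partition which is a contraction of one of
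its members is also a restriction of that member, and therefore belongs to the
family. Thus Proposition~\ref{prop:sufficient} gives a tracial cluster system
whose relevant pair partitions are exactly the $k$-noncrossing ones.
\end{Example}

\section{Lattices}\label{sec:lattice}

A partition is an \emph{almost interval partition} if it becomes an interval
partition when its singletons are deleted. By Lemma~\ref{lem:unit}, these take
the place of the interval partitions once constants are allowed as arguments;
compare \cite{DGSV21}.

\begin{Theorem}\label{thm:lattice}
Let $\cE$ be an exchangeability system and $\cP=\cR(\cE^\infty)$. Suppose that
every $\cP_n$ is a lattice under the refinement order. Then $\cP$ is one of
the following four families:
\begin{enumerate}
\item the partitions $\hat0_n$;
\item the almost interval partitions;
\item the noncrossing partitions;
\item all partitions.
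\end{enumerate}
For a trace the second case does not occur.
\end{Theorem}

We do not assume that $\cP_n$ is a sublattice of $\Pi_n$. The first step is to
see that its meets are nevertheless the usual ones.

\begin{Lemma}\label{lem:meet}
Let $\cP$ be a family which contains $\hat1_2$ and is closed under insertion
and deletion of singletons. If every $\cP_n$ is a lattice, then $\cP$ contains
every $\hat1_n$ and is closed under the meets of $\Pi_n$ and under
restriction.
\end{Lemma}

\begin{proof}
Inserting singletons into $\hat1_2$ shows that $\cP_n$ contains all atoms of
$\Pi_n$. Its largest element is therefore $\hat1_n$. The infimum of $\pi$ and
$\sigma$ in $\cP_n$ lies below $\pi\wedge\sigma$ and above every atom under
$\pi\wedge\sigma$, so it equals $\pi\wedge\sigma$. To restrict $\pi$ to a set
$B$, take its meet with the partition consisting of $B$ and singletons, and
delete these singletons.
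\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We use (R1)--(R4). Suppose that we are not in the first case, so that $i\sim j$
in some $\pi\in\cP_n$ with $i<j$. Contracting $[1,i]$ and $[i+1,n]$ gives
$\hat1_2$, and Lemma~\ref{lem:meet} applies.

\emph{Interval partitions.} The reflection of $a^n$ at $n$ is $a^nb^n$. Its
restrictions give the interval partitions with two blocks, and meets of these
give all interval partitions. By (R1), $\cP$ contains all almost interval
partitions. Any other partition has $abba$ or $abab$ as a restriction, and
every crossing partition has $abab$ as a restriction. It remains to prove the
next two assertions.

\emph{If $abba\in\cP$, then $\cP$ contains all noncrossing partitions.}
Reflect repeatedly just before the last letter. There is only one reflection
at each step, and we obtain $a\,b_1b_1\cdots b_rb_r\,a$ for arbitrarily large
$r$. Contracting each pair $b_jb_{j+1}$ gives $ab^{r+1}a$. Repeated reflection
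after the last letter puts arbitrarily many copies of this partition side by
side. Contracting the pairs of points where these copies touch, we get
\[
a\,c_1^{r+1}a\,c_2^{r+1}a\cdots a\,c_s^{r+1}a
\]
for arbitrarily large $s$. By restriction $\cP$ contains all $a^pb^qa^{p'}$,
that is, all noncrossing partitions with two blocks. Every noncrossing
partition is a meet of such partitions. Indeed, given two of its blocks, the
second lies in a cyclic gap of the first, and this gap is a union of blocks.

\emph{If $abab\in\cP$, then $\cP$ contains all partitions.}
Consider the chain of $r$ pairs
\[
C_r=a_1a_2\,(a_1a_3)(a_2a_4)\cdots(a_{r-2}a_r)\,a_{r-1}a_r .
\]
We have $C_2=abab$, and the only reflection of $C_r$ just before its last
letter is $C_{2r-1}$. Hence $C_r\in\cP$ for arbitrarily large $r$. Contracting
the brackets fuses all letters with odd index, and all letters with even
index. The result is the alternating word $abab\cdots$ of length $r+2$. Every
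partition with two blocks is a restriction of such a word, and every partition
other than $\hat1_n$ is a meet of partitions with two blocks.

Finally, $abba$ is a rotation of $aabb$, which excludes the second case for
traces.
\end{proof}

All four cases occur for bounded operators. For the first, let all copies of
$\cA$ coincide. For the second, take boolean independent projections of
expectation $1/2$, whose boolean cumulants are $2^{-n}$. For the last two, take
free or classically independent Haar unitaries.

\begin{Remark}
The theorem is false for $\cR(\cE)$ in place of $\cR(\cE^\infty)$. Let the
copies of $\cA=\IC^2$ be generated by anticommuting symmetries, with the usual
trace. By Wick's formula, the relevant partitions are those with blocks of
size at most two. Take the direct sum with the system of free Haar unitaries
and average the traces. The relevant partitions are now those which are
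noncrossing or have blocks of size at most two. They include $\hat1_n$ and are
closed under meets, so they form lattices.
\end{Remark}

\section{Examples from relatively free groups}\label{sec:examples}

We come to the systems proposed in \cite[Section 4.10]{Leh04}. Let $G$ be the
free group of a variety on generators $g_1,g_2,\dots$, and let
$G_N=\langle g_1,\dots,g_N\rangle$. Consecutive $N$-tuples of generators give
copies of $\IC[G_N]$ in $\IC[G]$. With the canonical trace they form a tracial
system $\cE_N$. Identifying generators, or sending some of them to $1$,
defines an endomorphism of $G$; we use this freely.

For $h=(h_1,\dots,h_n)\in G_N^n$ and $\sigma\in\Pi_n$, put
$w_\sigma(h)=h_1^{(i_1)}\cdots h_n^{(i_n)}$ with $\ker i=\sigma$. Then
\begin{equation}\label{eq:group}
K_\pi(h_1,\dots,h_n)=\sum_{\sigma\le\pi,\ w_\sigma(h)=1}\mu(\sigma,\pi).
\end{equation}
Call $h$ a \emph{solution} of $\pi$ if $w_\pi(h)=1$. A solution is
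\emph{proper} if no $h_j$ equals $1$, and \emph{rigid} if it is not a solution
of any $\sigma<\pi$.

\begin{Lemma}\label{lem:solution}
A partition with a rigid solution is relevant. A relevant partition without
singletons has a proper solution.
\end{Lemma}

\begin{proof}
For a rigid solution, \eqref{eq:group} equals $1$. If \eqref{eq:group} is
nonzero, then $h$ solves some $\sigma\le\pi$, and hence $\pi$. If $\pi$ has no
singletons, then $h$ is proper by Lemma~\ref{lem:unit}.
\end{proof}

\begin{Proposition}
If $G$ is free nilpotent or free solvable and $N\ge2$, then all partitions are
relevant for $\cE_N$.
\end{Proposition}

\begin{proof}
Take $z\ne1$ in the last nontrivial term of the lower central series,
respectively the derived series, of $G_N$. It has infinite order and its
copies commute. The retractions onto the copies of $G_N$ show that they are a
basis of a free abelian group. On a block of size $b$ use the arguments
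$z,\dots,z,z^{1-b}$. This is a rigid solution.
\end{proof}

The real problem is therefore $N=1$. Here we regard the letters of a word
representing $\pi$ as generators of $G$. A solution is a choice of an integer
exponent for each position which makes the word trivial, and it is proper if
no exponent is zero.

Equations with unknown exponents have been studied under the name of knapsack
problems. They are undecidable in suitable nilpotent groups \cite{KLZ15,MT16}
and NP-complete in free solvable groups \cite{FGLZ20}. In those problems the
bases are arbitrary group elements and constants are allowed. Here a partition
is the only input, and the cancellations in \eqref{eq:group} have to be
controlled.

\subsection{Free nilpotent probability}
Let $M$ be a finite matroid without loops, of rank $r\ge2$, with ground set
$E$ and set of hyperplanes $\cH$. Take letters $a_e$ for $e\in E$ and $b_H$
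for $H\in\cH$. For nonempty $A\subseteq E$ and $B\subseteq\cH$, let $u$ list
the letters $a_e$, $e\in A$, and let $v$ list the letters $b_H$, $H\in B$. A
\emph{cell} of type $(A,B)$ is the word
\[
t\,u\,v\,u^*v^*\,t ,
\]
where the star denotes reversal and $t$ is a letter used in this cell only.
Let $\pi_2(M)$ be the concatenation of $r$ cells of type $(E,\cH)$ and one
cell of type $(\{e\},\{H\})$ for each pair with $e\notin H$. With a new letter
$s$ at each step, define the words
\[
\pi_{c+1}(M)=s\,\pi_c(M)\,s\,\pi_c(M)^* ,
\]
where the reversed word uses the same letters as $\pi_c(M)$.

\begin{Theorem}\label{thm:nilpotent}
Let $G$ be free nilpotent of class $c\ge2$. The partition $\pi_c(M)$ is
relevant for $\cE_1$ if and only if $M$ is representable over $\IQ$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:solution} it suffices to show that a proper solution gives a
representation, and that a representation gives a rigid solution.

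We begin with $c=2$. In this case the commutator subgroup is central and free
abelian on the commutators of pairs of generators. Let $\sigma\le\pi_2(M)$
have a proper solution. The exponents in each block of $\sigma$ sum to zero,
so each letter $t$ is a block of $\sigma$, with exponents $k,-k$. Kill all
generators except $t$ and one other generator $y$. The word becomes
$[t,y]^{kq}$, where $q$ is the exponent sum of $y$ inside the cell of $t$.
Thus $q=0$. Consequently the two occurrences of $a_e$ or $b_H$ in a cell lie
in the same block of $\sigma$ and have opposite exponents. The cell equals
\begin{equation}\label{eq:cell}
\prod_{e\in A,\,H\in B}[a_e,b_H]^{\alpha_e\beta_H},
\end{equation}
where $\alpha_e,\beta_H$ are the exponents in $u,v$ and the letters are
renamed according to $\sigma$.

Let $v_e,w_H\in\IZ^r$ collect the exponents $\alpha_e,\beta_H$ of the $r$
large cells. For $\sigma=\pi_2(M)$ the word is trivial if and only if
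\begin{equation}\label{eq:incidence}
\langle v_e,w_H\rangle=0\quad(e\in H),\qquad
\langle v_e,w_H\rangle+\alpha_{eH}\beta_{eH}=0\quad(e\notin H),
\end{equation}
where $\alpha_{eH},\beta_{eH}$ are the exponents of the small cell. So a
proper solution has $\langle v_e,w_H\rangle=0$ exactly when $e\in H$. If $Y$
is a basis of $M$, the hyperplanes spanned by the sets $Y\setminus\{e\}$ show
that $(v_e)_{e\in Y}$ is independent. Any other set of $r$ elements lies in a
hyperplane $H$. Its vectors are orthogonal to $w_H\ne0$, and hence dependent.
Thus $(v_e)$ represents $M$.

Conversely, let $(v_e)$ be a representation in $\IQ^r$, and let $w_H$ be a
normal vector of the span of $H$. After a change of basis we may assume that
\begin{equation}\label{eq:generic}
\sum_{l\in L}v_e(l)\,w_H(l)\ne0
\qquad\text{for all $e$, $H$ and $\emptyset\ne L\subsetneq[r]$.}
\end{equation}
To see this, replace $v=v_e$ and $w=w_H$ by $gv$ and $(g^{-1})^Tw$, with
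$g\in GL_r(\IQ)$. The sum becomes $\langle Pv,w\rangle$, where $P$ runs with
$g$ through all idempotents of rank $|L|$. Choose $v'$ independent of $v$ with
$\langle v',w\rangle\ne0$. Some such $P$ fixes $v'$ and kills $v-v'$. So each
sum is a nonzero rational function of $g$, and there is a $g$ at which none of
them vanishes. Rescale the vectors to be integral, and put
$\alpha_{eH}=-\langle v_e,w_H\rangle$ and $\beta_{eH}=1$. With exponents
$1,-1$ on each $t$, we have a proper solution.

By \eqref{eq:generic}, no equation in \eqref{eq:incidence} has a vanishing
nonempty proper subsum; for a subsum containing the last term, pass to its
complement. Suppose that these exponents solve $\sigma\le\pi_2(M)$. By
\eqref{eq:cell}, the terms of the equation for $(e,H)$ fall into groups
according to the two blocks of $\sigma$ involved, and each group sums to zero.
There is therefore only one group. Comparing each cell with the first large
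cell, we see that no letter is split by $\sigma$. The solution is rigid.

For larger $c$ we use the Magnus expansion $y\mapsto\exp y$ of the free group
in noncommutative power series over $\IQ$. A word is trivial in class $c$ if
and only if its expansion is $1$ up to terms of degree greater than $c$
\cite[Chapter 5]{MKS66}. If $W=1+\ell+\cdots$ has lowest nonconstant term
$\ell$ and does not involve $s$, then
\begin{equation}\label{eq:magnus}
s^kWs^{-k}W^{-1}=1+k(s\ell-\ell s)+\cdots,\qquad s\ell-\ell s\ne0 .
\end{equation}
Suppose that $s^kWs^{k'}W'$ is trivial in class $c+1$, where $k\ne0$ and $s$
does not occur in $W,W'$. Then $k'=-k$, and killing $s$ shows that $WW'$ is
trivial in class $c+1$. By \eqref{eq:magnus}, $W$ and $W'$ are trivial in
class $c$. So a proper solution of $\pi_{c+1}(M)$ in class $c+1$ gives one of
$\pi_c(M)$ in class $c$, and by induction $M$ is representable.

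For the converse, let $W_2$ be the word given by the rigid solution above, and
put $W_{c+1}=sW_cs^{-1}W_c^{-1}$. We claim that $W_c$ is a rigid solution in
class $c$, and that its term $\ell_c$ of degree $c+1$ involves all its
letters. For $c=2$, the part of $\ell_2$ containing a letter $t$ is
$t\ell-\ell t$, where $\ell=\sum\alpha_e\beta_H(a_eb_H-b_Ha_e)$ involves all
other letters of the cell of $t$. This proves the claim for $c=2$. By
\eqref{eq:magnus}, $W_{c+1}$ is a solution and $\ell_{c+1}$ involves all its
letters. Suppose that its exponents solve $\sigma\le\pi_{c+1}(M)$. The letter
$s$ is not split, so the renamed word is $sWs^{-1}W'$, with $W,W'$ trivial in
class $c$. By rigidity, no letter is split within $W$ or within $W'$. Since
$WW'$ is trivial in class $c+1$, the terms of degree $c+1$ of $W$ and $W'$ are
opposite. Thus every letter of $W$ occurs in $W'$, and $\sigma=\pi_{c+1}(M)$.
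\end{proof}

For example, the partition of the Fano plane is irrelevant, while that of the
non-Fano plane is relevant.

Sturmfels \cite{Stu87} proved that there is an algorithm deciding whether a
finite matroid is representable over $\IQ$ if and only if there is an
algorithm deciding whether an integer polynomial has a rational zero. The
latter is Hilbert's tenth problem over $\IQ$. The recent preprints
\cite{OAI26} and \cite[Theorem A]{BB26} show that no such algorithm exists.
They are used only for the last sentence of the following corollary.

\begin{Corollary}
Let $G$ be free nilpotent of any fixed class $c\ge2$. The family $\cR(\cE_1)$
is decidable if and only if Hilbert's tenth problem over $\IQ$ is decidable.
Hence it is undecidable.
\end{Corollary}

\begin{proof}
Loops do not affect representability, and matroids of rank at most one are
representable. So one direction follows from Theorem~\ref{thm:nilpotent} and
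Sturmfels' theorem. For the other, the Magnus expansion turns each condition
$w_\sigma=1$ into finitely many homogeneous polynomial equations in the
exponents. The nonvanishing of \eqref{eq:group} is a boolean combination of
these. By homogeneity it has an integer solution if and only if it has a
rational one. Over $\IQ$ such a combination reduces to one equation, using
products, sums of squares and auxiliary variables for inverses.
\end{proof}

\subsection{Free metabelian probability}
We use the following standard description of the word problem, see
\cite{MRUV10}. Let $R$ be a normal subgroup of a free group $F$. A word traces
a path in the Cayley graph of $F/R$, and its \emph{flow} assigns to each edge
the signed number of traversals. The word lies in $[R,R]$ if and only if its
flow is zero. For the free metabelian group, $F/R$ is the integer lattice with
one coordinate for each generator.

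\begin{Theorem}\label{thm:metabelian}
If $G$ is free solvable of any fixed derived length, then $\cR(\cE_1)$ is
decidable. If $G$ is free metabelian, membership in $\cR(\cE_1)$ is NP-hard.
\end{Theorem}

\begin{proof}
\emph{Decidability.} We show by induction on the derived length $d$ that the
solutions of a partition $\sigma$ are the integer points of a computable
finite union of rational subspaces. For $d=1$ the condition is that the
exponents in each block sum to zero. For $d\ge2$, let $P_j$ be the product of
the first $j$ powers in the free solvable group of length $d-1$. The edges of
its Cayley graph with a given label form disjoint infinite lines, and a
finitely supported flow on these is zero if and only if its boundary is zero.
So the word is trivial in length $d$ if and only if
\[
\{P_{j-1}:j\in B\}=\{P_j:j\in B\}\quad\text{as multisets, for every }
B\in\sigma .
\]
Each equation $P_i=P_j$ says that a subword is trivial in length $d-1$, which
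completes the induction. The nonvanishing of \eqref{eq:group} is therefore a
boolean combination of homogeneous linear equations, and its solvability is
decided by linear algebra.

\emph{A partition for each graph.} We reduce from $3$-colourability. Given a
simple graph, take variables $y_1,y_2,y_3$, and variables $y_v,p_v,q_v,r_v$
for each vertex $v$. Impose the inequalities $y_i\ne y_j$ for
$1\le i<j\le3$ and $y_v\ne y_w$ for adjacent vertices. Impose also the
equalities of multisets, which we call \emph{switches},
\[
\{y_1,y_2\}=\{p_v,q_v\},\qquad \{p_v,y_3\}=\{y_v,r_v\}.
\]
These constraints can be satisfied if and only if the graph is $3$-colourable,
and then they can be satisfied in $\{1,2,3\}$.

Our word has the form $S_1xS_2x\cdots S_Lx$, where the \emph{segments} $S_j$
do not contain the letter $x$. Each segment is labelled by a variable. Take
one more variable $y_0$. For each inequality $a\ne b$ append three segments
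labelled $a,b,y_0$. For each switch $\{a,a'\}=\{b,b'\}$ take a new variable
$z$ and append eight segments labelled
\[
a,\ z,\ b,\ y_0,\ a',\ z,\ b',\ y_0 .
\]
The segments are filled in two steps. First, every two successive segments
with the same label are \emph{tied}. This means that, with four new letters,
we append $stst\,s't's't'$ to the earlier one and $tsts\,t's't's'$ to the
later one. Second, for each switch we put a new letter $u$ at the end of its
segments $a,a'$ and at the beginning of its segments $b,b'$. The resulting
partition $\pi$ is computable in polynomial time. Every letter other than $x$
occurs four times.

\emph{A proper solution gives a colouring.} The \emph{height} of a segment is
the $x$-coordinate of the path while it runs through that segment. Consecutive
segments have different heights. Tied segments have the same height. Indeed,
kill all letters but $x,s,t$. The word $stst$ with nonzero exponents has
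nonzero flow, because its two $s$-steps lie on different lines. This flow can
only be cancelled at the same height. So each variable has a well defined
height.

Next kill all letters but $x$ and the letter $u$ of a switch. Let
$H_1,\dots,H_4$ be the heights of the four $u$-steps. Each of these values
must occur at least twice. The case $H_1=H_3\ne H_2=H_4$ is impossible: the
third step would have to retrace the first, and so the second would have
length zero. In the other cases $\{H_1,H_3\}=\{H_2,H_4\}$. Hence the heights
satisfy all constraints.

\emph{A colouring gives a solution.} Satisfy the constraints in $\{1,2,3\}$,
and give $y_0$ and all variables $z$ the value $0$. As exponents of $x$ take
the differences between the values of cyclically consecutive segments; they
are nonzero. Give every other letter the exponents $1,-1,1,-1$. A tie now
reads $CC'\cdots C^{-1}C'^{-1}$, with $C=sts^{-1}t^{-1}$ and
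$C'=s't's'^{-1}t'^{-1}$. These commutators are closed loops. The
$u$-coordinate of a switch is $1$ for the loops in its two $z$-segments and
$0$ for all other loops. So the two halves of each tie are based at the same
point, and their flows cancel. The flow on the $u$-edges cancels because the
switch is satisfied. Since the path is closed, what remains is a flow without
boundary on lines in the $x$-direction. It is zero.

\emph{This solution is rigid.} Suppose that it solves $\sigma\le\pi$. A letter
other than $x$ can only be split into two pairs with opposite exponents. Then
its first and second occurrences, or its second and third occurrences, form a
block of $\sigma$. The subword between these two occurrences runs in a
hyperplane in which the rest of the path uses no edge. Hence this subword is
trivial, and it stays trivial when we return to the letters of $\pi$. But it
is either a single letter, or it contains one of the commutators
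$C^{\pm1},C'^{\pm1}$ of some tie without its partner. For the letters of a tie
this follows from the order $CC'\cdots C^{-1}C'^{-1}$. For $u$, use the tie
between the two $z$-segments, respectively the two $y_0$-segments, of the
switch. Killing all other letters shows that the subword is nontrivial. This
contradiction shows that only $x$ can be split.

Heights are now vectors, with one coordinate for each block into which $x$ is
split. Cyclically consecutive heights differ in exactly one coordinate. The
arguments for ties and switches remain valid for vectors. The heights of
$y_0,y_1,y_2,y_3$ differ pairwise in exactly one coordinate, so they lie on a
line $\Lambda$ parallel to an axis. By the switches, the heights of
$y_v,p_v,q_v,r_v$ are among those of $y_1,y_2,y_3$, and the variables $a,a'$
of each switch have distinct heights. The height of its variable $z$ differs
in exactly one coordinate from each of these two points of $\Lambda$, so it
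also lies on $\Lambda$. Thus all occurrences of $x$ move along the same axis,
and $\sigma=\pi$.

By Lemma~\ref{lem:solution}, $\pi$ is relevant if and only if the graph is
$3$-colourable.
\end{proof}

\subsection{Further examples}
Lehner asked for a lattice, and he also mentioned the free Burnside groups.
The next proposition shows that there is no lattice for these groups, nor in
the cases of the last two subsections.

\begin{Proposition}
Let $G$ be nonabelian free nilpotent or nonabelian free solvable and $N=1$, or
let $G$ be a free Burnside group of odd exponent at least $665$ and $N\ge1$.
Then $\cR(\cE_N)$ contains crossing partitions but not $abab$, and
$\cR(\cE_N)\cap\Pi_n$ is not a lattice for some $n$.
\end{Proposition}

\begin{proof}
Applying the retractions onto the two copies of $G_N$, we see that a proper
solution of $abab$ yields nontrivial $g,h\in G_N$ such that $g^{(1)}$ commutes
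with $h^{(2)}$. In the nilpotent and solvable cases this is impossible already
in the quotient of class $2$. In the Burnside case $g^{(1)}$ would commute with
all $h^{(i)}$, $i\ge2$. But centralizers of nontrivial elements are cyclic
\cite[Chapter VI]{Adi79}, and hence finite. So $abab$ is irrelevant.

The group $G$ satisfies a law, so it is not the free product of the copies of
$G_N$. Thus there is a relation $h_1^{(i_1)}\cdots h_n^{(i_n)}=1$ with
$h_j\ne1$ and $i_j\ne i_{j+1}$. A minimal $\sigma\le\ker i$ solved by $h$ is
relevant. No two neighbours lie in the same block of $\sigma$. Moreover
$\sigma$ has no singleton, because by retraction every solution has the entry
$1$ at a singleton. So no block of $\sigma$ is an interval, and $\sigma$ has a
crossing.

The remark on singletons, together with Lemma~\ref{lem:unit}, shows that
$\cR(\cE_N)$ is closed under insertion and deletion of singletons. It contains
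$\hat1_2$. If it consisted of lattices, Lemma~\ref{lem:meet} would make the
restriction $abab$ of $\sigma$ relevant.
\end{proof}

Two questions remain open. We have not determined the relevant partitions of
the Burnside groups exactly. Nor do we know which of the families in
Theorem~\ref{thm:main} can be realized by bounded operators.

\end{document}
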